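\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\title{An elementary proof of stable blow-up for the one-dimensional wave equation with quadratic spatial derivative nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghoul, Liu and Masmoudi found explicit solutions of $u_{tt}-u_{xx}=(u_x)^2$ that blow up logarithmically, and proved their asymptotic stability by spectral and semigroup methods. We give a short, self-contained proof of their theorem, with the same decay rates and with at least one derivative fewer on the data.

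The proof uses no spectral theory. A translation vector field $Z$ commutes with the linearized equation, and a linear solution $w$ can be recovered from $Zw$ by explicit integration. Linear stability then follows from the basic energy inequality for $Z^kw$. Nonlinear stability follows by repeating the linear estimate on shrinking time intervals and updating the blow-up parameters after each one.
\end{abstract}

\section{Introduction}

This paper concerns singularity formation for real-valued solutions of
\begin{equation}\label{eq:nlw}
u_{tt}-u_{xx}=(u_x)^2
\end{equation}
in one space dimension. The equation models instabilities in cosmological effective field theories \cite{EHZ}, and early work on it dealt with blow-up criteria and lifespan bounds \cite{EHZ,STT}. Ghoul, Liu and Masmoudi \cite{GLM} found explicit blow-up solutions and proved that two branches of them are stable. Their proof rests on a detailed spectral analysis of a non-self-adjoint operator. We show that the same conclusion follows from d'Alembert's formula, one energy inequality and elementary calculus.

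\subsection{Main results}

We begin with the solutions found in \cite{GLM}. For $\alpha>0$ put $a=\sqrt{1+\alpha}$, and for $|y|\le1$ let
\[
H_{\alpha,0}=\frac{\alpha}{a-y},\qquad H_{\alpha,\infty}=-\frac{\alpha}{a+y},\qquad
H_{\alpha,\beta}=\frac{\alpha(A_+-A_-)}{(a-y)A_++(a+y)A_-}\quad(0<\beta<\infty),
\]
where $A_+=(1+y)^a$ and $A_-=2\alpha a\beta(1-y)^a$. The backward light cone with vertex $(T,x_0)$ is
\[
\Gamma(T,x_0)=\{(t,x):0\le t<T,\ |x-x_0|\le T-t\}.
\]

\begin{thm}[Generalized self-similar solutions]\label{thm:existence}
Let $T>0$ and $\kappa,x_0\in\R$, and write $y=(x-x_0)/(T-t)$.
\begin{enumerate}[1)]
\item Every smooth solution of \eqref{eq:nlw} in $\Gamma(T,x_0)$ that depends only on $y$ is constant.
\item Let $\alpha>0$. If $\beta\in\{0,\infty\}$, or if $0<\beta<\infty$ and $a$ is an integer, then
\[
u_{\alpha,\beta,\kappa,T,x_0}=-\alpha\log\Big(1-\frac tT\Big)+\kappa-\alpha\log a+\int_0^yH_{\alpha,\beta}(z)\,dz
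\]
is a smooth solution of \eqref{eq:nlw} in $\Gamma(T,x_0)$.
\end{enumerate}
\end{thm}

The main theorem concerns the branch $\beta=\infty$, which can be written as
\begin{equation}\label{eq:branch}
u_{\alpha,\infty,\kappa,T,x_0}=-\alpha\log\big(a(T-t)+x-x_0\big)+\alpha\log T+\kappa .
\end{equation}
We use this formula wherever the argument of the logarithm is positive.

\begin{thm}[Asymptotic stability]\label{thm:main}
Fix $\alpha_0,T_0>0$, $\kappa_0,x_0\in\R$, $0<\delta<1$ and an integer $k>\sqrt{1+\alpha_0}+\frac32$. There are $\epsilon_0,C>0$ with the following property. Suppose that $f,g$ are real-valued and
\[
\epsilon:=\|(f,g)\|_{H^{k+1}(\R)\times H^k(\R)}\le\epsilon_0 .
\]
Then one can find $\alpha^*,T^*>0$ and $\kappa^*\in\R$ with
\begin{equation}\label{eq:parameters}
|\alpha^*-\alpha_0|+|\kappa^*-\kappa_0|+\Big|\frac{T^*}{T_0}-1\Big|\le C\epsilon
\end{equation}
such that \eqref{eq:nlw} has exactly one solution $u\in C^2(\Gamma(T^*,x_0))$ with
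\[
u(0)=u_{\alpha_0,\infty,\kappa_0,T_0,x_0}(0)+f,\qquad \partial_tu(0)=\partial_tu_{\alpha_0,\infty,\kappa_0,T_0,x_0}(0)+g\qquad\text{on }B_{T^*}(x_0).
\]
With $u^*=u_{\alpha^*,\infty,\kappa^*,T^*,x_0}$, this solution satisfies, for $0\le t<T^*$,
\begin{align}
(T^*-t)^{s-\frac12}\|(u-u^*)(t)\|_{\dot H^s(B_{T^*-t}(x_0))}&\le C\epsilon\,(T^*-t)^{1-\delta},&&s=0,\dots,k+1,\label{eq:main1}\\
(T^*-t)^{s-\frac12}\|\partial_t(u-u^*)(t)\|_{\dot H^{s-1}(B_{T^*-t}(x_0))}&\le C\epsilon\,(T^*-t)^{1-\delta},&&s=1,\dots,k+1.\label{eq:main2}
\end{align}
\end{thm}

\begin{remark}[Comparison with the original statement]
Both theorems are due to Ghoul, Liu and Masmoudi \cite{GLM}, who assume $k\ge\lceil\sqrt{1+\alpha_0}\,\rceil+3$ in the second. Our hypothesis holds for every $k\ge\lceil\sqrt{1+\alpha_0}\,\rceil+2$. Apart from this gain, the contribution of the present paper is the proof, which invokes no result of \cite{GLM}.
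\end{remark}

\begin{remark}[The reflected branch]
The symmetry $x\mapsto 2x_0-x$ exchanges the branches $\beta=\infty$ and $\beta=0$, so the latter is stable as well.
\end{remark}

\subsection{Related work}

For power nonlinearities, stability of self-similar blow-up has been studied through the Lyapunov functional method of Merle and Zaag \cite{MZ} and through the spectral method of Donninger and his collaborators \cite{Don,Ost}. The proof in \cite{GLM} extends the spectral method to \eqref{eq:nlw}, using a decomposition inspired by \cite{MRRS}. Gough \cite{Gough} and Liu and Raees \cite{LR} built on it to treat nonlinearities containing $(u_t)^2$. Del Pino, Gough and Musso \cite{dPGM} carried out the spectral analysis for \eqref{eq:nlw} on a cone wider than the light cone, and obtained stable blow-up on a sphere in higher dimensions. Like them, we enlarge the cone in order to compare different blow-up times.

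Several other ideas used below have precedents. It was observed in \cite{GLM} that a Lorentz boost makes \eqref{eq:branch} independent of the space variable. This was used there to simplify the eigenvalue equation. Our vector field $Z$ is a multiple of the spatial derivative in that boosted frame. The stronger damping of high derivatives is also used in \cite{GLM}. Commuting with translations, estimating the energy and integrating back is a known way to study waves on de Sitter space; compare \cite[Section 2]{HX}. Energy methods in physical space have been applied to ODE-type blow-up for other wave equations by Speck \cite{Speck} and by Kadar and Li \cite{KL}. Finally, our nonlinear argument is modelled on the iteration over scales in elliptic regularity theory \cite{Cam,Caf}, and is close in spirit to the renormalization method of \cite{BKL}.

\subsection{Outline of the proof}

Take $T=1$ and $x_0=0$. The solution \eqref{eq:branch} is a function of $\ell=a(1-t)+x$, which is annihilated by $Z=\partial_t+a\partial_x$. The proof has three steps.
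\begin{enumerate}
\item \textbf{One energy inequality.} If $w$ solves the linearized equation, then so does $Z^kw$. The energy of a solution grows at most like a fixed negative power of $1-t$. For $k$ as in Theorem \ref{thm:main}, this growth is no worse than what the theorem allows for derivatives of order $k+1$. Thus no dissipative energy is needed.

\item \textbf{Descent from $Zw$ to $w$.} The linearized equation expresses the whole space-time gradient of $\ell^2w_x$ through that of $Zw$. Integrating, we gain one derivative and one power of $1-t$, up to a multiple of $1/\ell$. We do this $k$ times. The constant of integration matters only in the last two rounds, where it gives the modes that change $\alpha$ and $T$.

\item \textbf{Iteration over scales.} On a fixed interval $[0,1-\theta]$, the nonlinear flow agrees with the linear flow up to a quadratic error. So at time $1-\theta$ the solution is much closer to a member of the family \eqref{eq:branch} with slightly different parameters. We rescale and repeat. The parameters converge geometrically.
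\end{enumerate}
The first two steps replace the mode stability analysis, semigroup generation, the finite-rank decomposition, the computation of algebraic multiplicities, the resolvent bounds and the Gearhart--Pr\"uss theorem in \cite{GLM}. The third replaces the Lyapunov--Perron construction and Brouwer's theorem. We estimate only gradients until the very end, so the Jordan block that couples $\alpha$ to $\kappa$ in \cite{GLM} does not appear.

\subsection{Structure of the paper}

Section \ref{sec:2} verifies Theorem \ref{thm:existence}. Section \ref{sec:3} contains the algebraic identities, the choice of domain and the local existence theory. Linear stability is proved in Section \ref{sec:4}, and Theorem \ref{thm:main} in Section \ref{sec:5}.

\subsection{Notation}

All functions are real. We write $B_r(x_0)=(x_0-r,x_0+r)$, $B_r=B_r(0)$ and $\|h\|_{\dot H^s}=\|\partial_x^sh\|_{L^2}$. The symbol $\nabla=(\partial_t,\partial_x)$ denotes the \emph{space-time} gradient. For a scalar or vector function $h$ on $B_r$, set
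\[
\|h\|_{j,r}=\sum_{i=0}^jr^{i+\frac12}\|\partial_x^ih\|_{L^2(B_r)} .
\]
This quantity increases with $r$. On gradients it is scale invariant:
\begin{equation}\label{eq:scaling}
\|\nabla\hat h(t)\|_{j,r}=\|\nabla h(t'+\lambda t)\|_{j,\lambda r}\qquad\text{if }\hat h(t,x)=h(t'+\lambda t,\lambda x).
\end{equation}
Constants implied by $\lesssim$ and $\simeq$ depend only on $\alpha_0,k,\delta$ and on the indices of the norms involved. Any further dependence is shown by a subscript.

\section{The explicit blow-up solutions}\label{sec:2}

For $a>1$ and $\alpha=a^2-1$, define
\[
\phi_{a,T}(t,x)=-\alpha\log\ell,\qquad \ell=a(T-t)+x .
\]
Then $(\partial_t^2-\partial_x^2)\phi_{a,T}=\alpha(a^2-1)/\ell^2=(\partial_x\phi_{a,T})^2$, so $\phi_{a,T}$ solves \eqref{eq:nlw} where $\ell>0$.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The function $-\alpha\log(1-t/T)+U(y)$ solves \eqref{eq:nlw} if and only if $H=U'$ satisfies
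\begin{equation}\label{eq:riccati}
\big((y^2-1)H\big)'+\alpha-H^2=0 .
\end{equation}
Integration over $[-1,1]$ gives $\int H^2=2\alpha$. Taking $\alpha=0$ proves 1).

The cases $\beta=\infty$ and $\beta=0$ of 2) are given by $\phi_{a,T}$ and its reflection. For $0<\beta<\infty$ and $|y|<1$, we have $H_{\alpha,\beta}=mH_{\alpha,0}+(1-m)H_{\alpha,\infty}$, where
\[
\frac m{1-m}=\frac{(a-y)A_+}{(a+y)A_-}.
\]
Put $d=H_{\alpha,0}-H_{\alpha,\infty}=2a\alpha/(a^2-y^2)$. Logarithmic differentiation gives
\[
\frac{m'}{m(1-m)}=\frac{2a}{1-y^2}-\frac{2a}{a^2-y^2}=\frac d{1-y^2}.
\]
Since $H_{\alpha,0}$ and $H_{\alpha,\infty}$ solve \eqref{eq:riccati}, its left side for $H=H_{\alpha,\beta}$ equals $(y^2-1)m'd+m(1-m)d^2=0$. When $a$ is an integer, $H_{\alpha,\beta}$ is a rational function whose denominator is positive on $[-1,1]$, so it is smooth there.
\end{proof}

\section{The linearized equation}\label{sec:3}

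Replacing $u$ by $u(T_0t,x_0+T_0x)-\kappa_0$ changes the norms in Theorem \ref{thm:main} only by factors controlled by $T_0$ and $k$. We therefore assume from now on that
\[
T_0=1,\qquad x_0=\kappa_0=0 .
\]
The unperturbed solution is then $\phi_{a_0,1}$, with $a_0=\sqrt{1+\alpha_0}$.

\subsection{A commuting vector field and the parameter modes}

For $a>1$, write
\[
\alpha=a^2-1,\qquad\tau=1-t,\qquad\ell=a\tau+x,\qquad\phi=\phi_{a,1},\qquad Z=\partial_t+a\partial_x .
\]
The function $\phi+v$ solves \eqref{eq:nlw} exactly when
\[
Pv=(v_x)^2,\qquad\text{where}\quad P=\partial_t^2-\partial_x^2+\frac{2\alpha}{\ell}\partial_x .
\]
Differentiating $\phi_{a,T}$ in its parameters at $T=1$ gives two solutions of $Pw=0$, namely $\partial_T\phi$ and $\partial_a\phi=-2a\log\ell-\alpha\tau/\ell$. Since $Z\ell=0$ and $Z\tau=-1$, we have
\begin{equation}\label{eq:modes}
\partial_T\phi=-\frac{a\alpha}\ell,\qquad Z\partial_a\phi=\frac\alpha\ell .
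\end{equation}
The linear theory rests on the following identities.

\begin{lem}\label{lem:identity}
Let $w$ be a smooth solution of $Pw=0$ in a region where $\ell>0$. Then $z=Zw$ is also a solution, and $p=\ell^2w_x$ satisfies
\begin{equation}\label{eq:identity}
\alpha p_x=\ell^2(az_x-z_t),\qquad \alpha p_t=\ell^2(az_t-z_x).
\end{equation}
\end{lem}

\begin{proof}
The field $Z$ has constant coefficients and $Z\ell=0$, so it commutes with $P$. By the equation,
\[
az_x-z_t=a^2w_{xx}-w_{tt}=\alpha\Big(w_{xx}+\frac2\ell w_x\Big)=\frac{\alpha p_x}{\ell^2}.
\]
The second identity follows from the first and from $p_t+ap_x=Zp=\ell^2z_x$.
\end{proof}

\subsection{Functional setup}

The hypothesis on $k$ says that $(a_0^2-1)/(a_0-1)<k-\frac12$; in particular $k\ge3$. Fix $\eta\in(0,\frac12)$ so small that
\begin{equation}\label{eq:eta}
a>1+2\eta\quad\text{and}\quad\frac{a^2-1}{a-1-2\eta}\le k-\frac12\qquad\text{for all }a\in J:=[a_0-\eta,a_0+\eta].
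\end{equation}
Below we always linearize at some $a\in J$, and \emph{all constants are uniform in $a\in J$}.

We work in a region slightly larger than the light cone:
\[
\Omega=\{(t,x):0\le t<1,\ |x|\le r(t)\},\qquad r(t)=(1-t)(1+\eta+\eta t).
\]
Put $I_t=B_{r(t)}$ and $\rho=r(0)=1+\eta$. The function $r$ was chosen so that
\begin{equation}\label{eq:r}
r'(t)\le-1,\qquad \rho\tau<r(t)<(1+2\eta)\tau\qquad(0<t<1).
\end{equation}
By the first property, backward characteristics stay in $\Omega$ until they reach $t=0$. The strict inequality $\rho\tau<r(t)$ will leave room to move the blow-up time. By \eqref{eq:eta} and \eqref{eq:r},
\begin{equation}\label{eq:ell}
\ell\simeq\tau\simeq r(t)\qquad\text{and}\qquad0<\frac{2\alpha}\ell\le\frac{2k-1}\tau\qquad\text{in }\Omega .
\end{equation}
For a function $h$ on $\Omega$ and $\nu\in\R$, define
\[
[h]_{j,\nu}=\sup_{0\le t<1}\tau^{-\nu-1}\|h(t)\|_{j,r(t)} .
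\]
Thus $[h]_{j,\nu}<\infty$ means that the quadratic mean of $\partial_x^ih$ over $I_t$ is $O(\tau^{\nu-i})$ for $0\le i\le j$. Since $|\partial_x^i\ell^m|\lesssim\tau^{m-i}$, the Leibniz rule gives
\begin{equation}\label{eq:mult}
[\ell^mh]_{j,\nu+m}\lesssim[h]_{j,\nu},\qquad m=\pm2 .
\end{equation}

\subsection{Existence away from the blow-up time}

For $0<\theta<1$, let $\Omega_\theta=\Omega\cap\{t\le1-\theta\}$. Let $X_\theta$ be the Banach space of continuous functions on $\Omega_\theta$ for which
\[
\|h\|_{X_\theta}=\sup_{0\le t\le1-\theta}\|h(t)\|_{H^k(I_t)}\simeq_\theta\sup_{0\le t\le1-\theta}\|h(t)\|_{k,r(t)}
\]
is finite. The next lemma is standard.

\begin{lem}\label{lem:local}
Let $(v_0,v_1)\in H^{k+1}(B_\rho)\times H^k(B_\rho)$ and $E=\|(v_1,v_0')\|_{k,\rho}$.
\begin{enumerate}[1)]
\item The equation $Pw=0$ has a unique solution $w\in C^2(\Omega)$ with data $(v_0,v_1)$. It satisfies $\|\nabla w\|_{X_\theta}\lesssim_\theta E$, and it is smooth if the data are smooth on $\overline{B_\rho}$.
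\item If $E$ is small enough, depending on $\theta$, then $Pv=(v_x)^2$ has a solution $v\in C^2(\Omega_\theta)$ with the same data, and
\[
\|\nabla v\|_{X_\theta}\lesssim_\theta E,\qquad\|\nabla(v-w)\|_{X_\theta}\lesssim_\theta E^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
D'Alembert's solution of $v_{tt}-v_{xx}=F$ satisfies
\begin{equation}\label{eq:dalembert}
(v_t\pm v_x)(t,x)=(v_1\pm v_0')(x\pm t)+\int_0^tF\big(s,x\pm(t-s)\big)\,ds .
\end{equation}
If $F\in X_\theta$, then $F_x$ is continuous by interpolation, so $v\in C^2(\Omega_\theta)$. Since $I_t\pm(t-s)\subset I_s$, Minkowski's inequality gives
\[
\|\nabla v(t)\|_{H^k(I_t)}\lesssim E+\int_0^t\|F(s)\|_{H^k(I_s)}\,ds .
\]
The coefficient $2\alpha/\ell$ is smooth on $\Omega_\theta$. Hence, for $G\in X_\theta$, Picard iteration with $F=G-2\alpha v_x/\ell$ and Gronwall's inequality give a unique solution of $Pv=G$ with the prescribed data, and
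\begin{equation}\label{eq:inhom}
\|\nabla v\|_{X_\theta}\lesssim_\theta E+\|G\|_{X_\theta}.
\end{equation}
Taking $G=0$ and $\theta$ arbitrary gives $w$. For smooth data the argument applies with every $k$, and the equation supplies the time derivatives. This proves 1).

Sobolev embedding gives $\|h_1h_2\|_{X_\theta}\lesssim_\theta\|h_1\|_{X_\theta}\|h_2\|_{X_\theta}$. Consider the map $h\mapsto v_x$, where $Pv=h^2$ and $v$ has the prescribed data. By \eqref{eq:inhom}, for small $E$ it is a contraction of a ball of radius $O_\theta(E)$ in $X_\theta$. Its fixed point gives $v$. The two bounds in 2) follow by applying \eqref{eq:inhom} to $v$ and to $v-w$, which has zero data.
\end{proof}

\section{Decay of the linearized flow}\label{sec:4}

We now show that every solution of $Pw=0$ decays in the scale-invariant norm once the two parameter modes are removed. Set $\sigma=\delta/2$.

\begin{prop}[Linear stability]\label{prop:linear}
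There is $C_0>0$ with the following property. For $a\in J$ and $w,E$ as in Lemma \ref{lem:local}, there are $b,c\in\R$ with $|b|+|c|\le C_0E$ and
\begin{equation}\label{eq:linear}
\|\nabla(w-b\,\partial_a\phi-c\,\partial_T\phi)(t)\|_{k,r(t)}\le C_0E\,\tau^{1-\sigma},\qquad0\le t<1 .
\end{equation}
\end{prop}

\subsection{The energy inequality}

\begin{lem}\label{lem:energy}
If $w\in C^\infty(\Omega)$ and $Pw=0$, then $[\nabla w]_{0,-k}\lesssim\|\nabla w(0)\|_{L^2(B_\rho)}$.
\end{lem}

\begin{proof}
Let $e(t)=\int_{I_t}(w_t^2+w_x^2)\,dx$. Then
\[
e'(t)=\sum_\pm\Big(r'(t)(w_t^2+w_x^2)\pm2w_tw_x\Big)\Big|_{x=\pm r(t)}-\int_{I_t}\frac{4\alpha}\ell\,w_tw_x\,dx\le\frac{2k-1}\tau\,e(t).
\]
Here the boundary terms are nonpositive because $r'\le-1$, and the integral is bounded using \eqref{eq:ell}. Hence $e(t)\le\tau^{1-2k}e(0)$, which is the claim.
\end{proof}

\subsection{Recovering a solution from its derivative}

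The first lemma is a calculus fact that does not involve the equation.

\begin{lem}[Integration]\label{lem:integration}
Let $j\ge0$, $\nu\ne0$ and $h\in C^\infty(\Omega)$, and suppose that $K=|h(0,0)|+[\nabla h]_{j,\nu-1}$ is finite. There is $c\in\R$, with $c=0$ if $\nu<0$, such that
\[
|c|+[h-c]_{j+1,\nu}\lesssim K .
\]
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $\int_{I_t}|\nabla h|\,dx\lesssim K\tau^\nu$. So the mean $m(t)=\frac12\int_{-1}^1h(t,\tau y)\,dy$ satisfies
\[
\sup_{I_t}|h(t)-m(t)|\lesssim K\tau^\nu,\qquad|m'(t)|=\frac12\Big|\int_{-1}^1(h_t-yh_x)(t,\tau y)\,dy\Big|\lesssim K\tau^{\nu-1}.
\]
In particular $|m(0)|\lesssim K$. If $\nu<0$, integrating from $0$ gives $|m(t)|\lesssim K\tau^\nu$, and we take $c=0$. If $\nu>0$, then $c=\lim_{t\to1}m(t)$ exists, with $|c|\lesssim K$ and $|m(t)-c|\lesssim K\tau^\nu$. In both cases $|h-c|\lesssim K\tau^\nu$ in $\Omega$. Therefore
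\[
\|h(t)-c\|_{j+1,r(t)}=r(t)^{\frac12}\|h(t)-c\|_{L^2(I_t)}+r(t)\|h_x(t)\|_{j,r(t)}\lesssim K\tau^{\nu+1}.\qedhere
\]
\end{proof}

\begin{lem}[Descent]\label{lem:descent}
Let $j\ge0$, $\nu<0$ and $\nu\ne-2$. Let $w\in C^\infty(\Omega)$ solve $Pw=0$, and suppose that $K=|\nabla w(0,0)|+[\nabla Zw]_{j,\nu-1}$ is finite. There is $c\in\R$, with $c=0$ if $\nu<-2$, such that
\[
|c|+\Big[\nabla\Big(w+\frac c\ell\Big)\Big]_{j+1,\nu}\lesssim K .
\]
\end{lem}

\begin{proof}
Let $z=Zw$ and $p=\ell^2w_x$. Both are $O(K)$ at $(0,0)$. By \eqref{eq:identity} and \eqref{eq:mult}, $[\nabla p]_{j,\nu+1}\lesssim K$. Apply Lemma \ref{lem:integration} to $z$ with exponent $\nu$, and to $p$ with exponent $\nu+2$. This gives
\[
[z]_{j+1,\nu}\lesssim K,\qquad|c|+[p-c]_{j+1,\nu+2}\lesssim K,
\]
with $c=0$ if $\nu<-2$. The conclusion follows from \eqref{eq:mult}, because
\[
\partial_x\Big(w+\frac c\ell\Big)=\frac{p-c}{\ell^2},\qquad\partial_t\Big(w+\frac c\ell\Big)=z-a\,\frac{p-c}{\ell^2}.\qedhere
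\]
\end{proof}

\subsection{Proof of linear stability}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Suppose first that the data are smooth. Using $w_{tt}=w_{xx}-2\alpha w_x/\ell$ to eliminate repeated time derivatives, we see that at $t=0$ all space-time derivatives of $w$ of orders $1$ to $k+1$ are $O(E)$ in $L^2(B_\rho)$. With Sobolev embedding, this gives
\[
\|\nabla Z^kw(0)\|_{L^2(B_\rho)}+\sum_{m=0}^{k-1}|\nabla Z^mw(0,0)|\lesssim E .
\]
Each $Z^mw$ solves the linearized equation, by Lemma \ref{lem:identity}. We claim that
\[
[\nabla Z^mw]_{k-m,\,-m-\sigma}\lesssim E\qquad\text{for }m=k,k-1,\dots,2 .
\]
For $m=k$ this follows from Lemma \ref{lem:energy} applied to $Z^kw$, since $\tau^\sigma\le1$. To pass from $m+1$ to $m\ge2$, apply Lemma \ref{lem:descent} to $Z^mw$ with $j=k-m-1$ and $\nu=-m-\sigma$. No constant appears, because $\nu<-2$.

Next apply Lemma \ref{lem:descent} to $Zw$ with $j=k-2$ and $\nu=-1-\sigma$. We obtain $c_1$ with
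\[
|c_1|+[\nabla(Zw+c_1/\ell)]_{k-1,\,-1-\sigma}\lesssim E .
\]
By \eqref{eq:modes}, $Zw+c_1/\ell=Z\tilde w$, where $\tilde w=w-b\,\partial_a\phi$ and $b=-c_1/\alpha$. The function $\tilde w$ solves $P\tilde w=0$, and $|\nabla\tilde w(0,0)|\lesssim E$. A last application of Lemma \ref{lem:descent}, to $\tilde w$ with $j=k-1$ and $\nu=-\sigma$, gives $c_2$ with
\[
|c_2|+[\nabla(\tilde w+c_2/\ell)]_{k,-\sigma}\lesssim E .
\]
By \eqref{eq:modes}, this is \eqref{eq:linear} with $c=c_2/(a\alpha)$.

For general data, take smooth approximations in $H^{k+1}(B_\rho)\times H^k(B_\rho)$. By Lemma \ref{lem:local}, the gradients of the solutions converge in every $X_\theta$. The pairs $(b,c)$ are bounded, so they converge along a subsequence. Thus \eqref{eq:linear} passes to the limit for each $t$.
\end{proof}

\section{Nonlinear stability}\label{sec:5}

\subsection{Improvement from one scale to the next}

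The function $(a,T,t,x)\mapsto\phi_{a,T}(t,x)$ is smooth near the compact set $J\times\{1\}\times\Omega_\theta$. Hence, for $a\in J$ and $|b|+|c|$ small depending on $\theta$, Taylor's theorem gives
\begin{align}
\|\nabla(\phi_{a+b,1+c}-\phi)\|_{X_\theta}&\lesssim_\theta|b|+|c|,\label{eq:taylor1}\\
\|\nabla(\phi_{a+b,1+c}-\phi-b\,\partial_a\phi-c\,\partial_T\phi)\|_{X_\theta}&\lesssim_\theta b^2+c^2 .\label{eq:taylor2}
\end{align}

\begin{prop}\label{prop:step}
There are $\theta\in(0,\frac14)$ and $\epsilon_1,C_1>0$, depending only on $\alpha_0,k,\delta$, with the following property. Let $a\in J$, and let Cauchy data for $u$ be given on $\{0\}\times B_\rho$ with
\[
E:=\|\nabla(u-\phi_{a,1})(0)\|_{k,\rho}\le\epsilon_1 .
\]
Then \eqref{eq:nlw} has a solution $u\in C^2(\Omega_\theta)$ with these data, and
\begin{equation}\label{eq:step1}
\|\nabla(u-\phi_{a,1})(t)\|_{k,r(t)}\le C_1E,\qquad0\le t\le1-\theta .
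\end{equation}
Moreover, there are $a',T'$ such that, with $\tau'=T'-(1-\theta)$,
\begin{gather}
|a'-a|+|T'-1|\le C_1E,\qquad0<\tau'\le\tfrac12,\qquad\rho\tau'\le r(1-\theta),\label{eq:step2}\\
\|\nabla(u-\phi_{a',T'})(1-\theta)\|_{k,\rho\tau'}\le(\tau')^{1-\delta}E .\label{eq:step3}
\end{gather}
\end{prop}

\begin{proof}
Since $\sigma<\delta$, we can fix $\theta\in(0,\frac14)$ with
\[
2C_0\theta^{1-\sigma}\le(\theta/2)^{1-\delta}.
\]
Let $v$ and $w$ be the nonlinear and linear solutions of Lemma \ref{lem:local} with the data of $u-\phi$. Then $u=\phi+v$ solves \eqref{eq:nlw} and satisfies \eqref{eq:step1}.

Take $b,c$ from Proposition \ref{prop:linear}, and put $a'=a+b$ and $T'=1+c$. Then $|\tau'-\theta|=|c|\le C_0\epsilon_1$, while $\rho\theta<r(1-\theta)$ by \eqref{eq:r}. So for small $\epsilon_1$ we have \eqref{eq:step2} and $\tau'\ge\theta/2$. Now write
\[
u-\phi_{a',T'}=(w-b\,\partial_a\phi-c\,\partial_T\phi)+(v-w)-(\phi_{a',T'}-\phi-b\,\partial_a\phi-c\,\partial_T\phi).
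\]
We estimate the three terms by \eqref{eq:linear}, Lemma \ref{lem:local} and \eqref{eq:taylor2}, respectively. This yields
\[
\|\nabla(u-\phi_{a',T'})(1-\theta)\|_{k,r(1-\theta)}\le C_0\theta^{1-\sigma}E+O_\theta(E^2).
\]
For small $\epsilon_1$, the right side is at most $2C_0\theta^{1-\sigma}E\le(\tau')^{1-\delta}E$. Since $\rho\tau'\le r(1-\theta)$, this proves \eqref{eq:step3}.
\end{proof}

\subsection{Proof of the stability theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\theta,\epsilon_1,C_1$ as in Proposition \ref{prop:step}, and put $E_0=\|(g,f')\|_{k,\rho}\lesssim\epsilon$. Each smallness condition on $\epsilon_0$ below is independent of $n$. We first require $E_0\le\epsilon_1$.

\medskip\noindent\emph{Step 1: Iteration.}
We construct times $t_n$, parameters $a_n,T_n$, and Cauchy data for $u$ on $\{t_n\}\times B_{\rho\tau_n}$, where $\tau_n=T_n-t_n$, such that
\begin{equation}\label{eq:induction}
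a_n\in J,\qquad0<\tau_n\le2^{-n},\qquad\|\nabla(u-\phi_{a_n,T_n})(t_n)\|_{k,\rho\tau_n}\le E_0\tau_n^{1-\delta}.
\end{equation}
For $n=0$ this holds with $t_0=0$, $T_0=1$, and the data of $\phi_{a_0,1}$ plus $(f,g)$. These data are defined on $B_\rho$ because $\rho<a_0$.

Assume \eqref{eq:induction}, and let $S_n(t,x)=(t_n+\tau_nt,\tau_nx)$. Composition with $S_n$ preserves \eqref{eq:nlw}, and
\begin{equation}\label{eq:rescale}
\phi_{a,T}\circ S_n=\phi_{a,\,1+(T-T_n)/\tau_n}+\text{constant}.
\end{equation}
By \eqref{eq:scaling}, Proposition \ref{prop:step} applies to $u\circ S_n$, with $a=a_n$ and $E\le E_0\tau_n^{1-\delta}$. It defines $u$ on $S_n(\Omega_\theta)$ and provides $a',T',\tau'$. Set
\[
t_{n+1}=t_n+(1-\theta)\tau_n,\qquad a_{n+1}=a',\qquad T_{n+1}=t_n+\tau_nT',
\]
so that $\tau_{n+1}=\tau'\tau_n$. By \eqref{eq:step2}, the top edge of $S_n(\Omega_\theta)$ contains $\{t_{n+1}\}\times B_{\rho\tau_{n+1}}$, which supplies the next Cauchy data. Also by \eqref{eq:step2},
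\begin{equation}\label{eq:increments}
0<\tau_{n+1}\le\frac{\tau_n}2,\qquad|a_{n+1}-a_n|+\frac{|T_{n+1}-T_n|}{\tau_n}\le C_1E_0\tau_n^{1-\delta}.
\end{equation}
Summing over the steps taken so far, we get $|a_{n+1}-a_0|\le C_1E_0\sum_{m\ge0}2^{-m(1-\delta)}\le\eta$ for small $\epsilon_0$. Together with \eqref{eq:step3}, this proves \eqref{eq:induction} for $n+1$.

\medskip\noindent\emph{Step 2: The limiting cone.}
By \eqref{eq:increments}, the limits $a^*=\lim a_n\in J$ and $T^*=\lim T_n$ exist, and
\begin{equation}\label{eq:limit}
|a^*-a_n|+\frac{|T^*-T_n|}{\tau_n}\lesssim\epsilon\,\tau_n^{1-\delta}.
\end{equation}
Since $\tau_n\to0$, the times $t_n$ increase to $T^*$. Let $t_n\le t\le t_{n+1}$. Then $T_n-t\ge\theta\tau_n$, so \eqref{eq:limit} gives $|T^*-T_n|\le\eta(T_n-t)$ for small $\epsilon_0$. Consequently
\begin{equation}\label{eq:compare}
\tfrac12\theta\tau_n\le T^*-t\le\rho(T_n-t).
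\end{equation}
By \eqref{eq:r}, the slice of $S_n(\Omega_\theta)$ at time $t$ has radius at least $\rho(T_n-t)$. The sets $S_n(\Omega_\theta)$ therefore cover $\Gamma(T^*,0)$. At each time $t_n$ the Cauchy data of adjacent pieces agree, and by the equation so do their second derivatives. Thus $u$ is a $C^2$ solution in $\Gamma(T^*,0)$.

If $\tilde u$ is another such solution, then $q=u-\tilde u$ has zero data and solves $q_{tt}-q_{xx}=(u_x+\tilde u_x)q_x$. The coefficient is bounded on compact subsets of the cone. Formula \eqref{eq:dalembert} and Gronwall's inequality for $\sup_x|\nabla q(t,x)|$ give $q=0$.

\medskip\noindent\emph{Step 3: Decay.}
Let $h=u-\phi_{a^*,T^*}$. For $t_n\le t\le t_{n+1}$, split
\[
h=(u-\phi_{a_n,T_n})-(\phi_{a^*,T^*}-\phi_{a_n,T_n})
\]
and compose with $S_n$. The first term is controlled by \eqref{eq:step1}. By \eqref{eq:rescale} and \eqref{eq:limit}, the second is controlled by \eqref{eq:taylor1} with $b=a^*-a_n$ and $c=(T^*-T_n)/\tau_n$. Using \eqref{eq:scaling} and \eqref{eq:compare}, we conclude that
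\begin{equation}\label{eq:decay}
\|\nabla h(t)\|_{k,T^*-t}\lesssim\epsilon\,\tau_n^{1-\delta}\lesssim\epsilon\,(T^*-t)^{1-\delta}.
\end{equation}

It remains to choose the additive constant. The Sobolev inequality $r\|F\|_{L^\infty(B_r)}\lesssim\|F\|_{1,r}$ and \eqref{eq:decay} give $|\nabla h|\lesssim\epsilon(T^*-t)^{-\delta}$ in the cone. Hence $c^*=\lim_{t\to T^*}h(t,0)$ exists. Integrating along $x=0$ and then in $x$, we obtain
\begin{equation}\label{eq:constant}
|h(t,x)-c^*|\lesssim\epsilon\,(T^*-t)^{1-\delta}\qquad\text{in }\Gamma(T^*,0).
\end{equation}
By \eqref{eq:limit} with $n=0$, we have $|a^*-a_0|+|T^*-1|\lesssim\epsilon$. Since also $|f(0)|\lesssim\epsilon$, it follows that $|h(0,0)|\lesssim\epsilon$, and so $|c^*|\lesssim\epsilon$. Define
\[
\alpha^*=(a^*)^2-1,\qquad\kappa^*=c^*-\alpha^*\log T^* .
\]
Then \eqref{eq:parameters} holds, and $u-u^*=h-c^*$ by \eqref{eq:branch}. The case $s=0$ of \eqref{eq:main1} follows from \eqref{eq:constant}. The cases $s=1,\dots,k+1$ of \eqref{eq:main1} and \eqref{eq:main2} are contained in \eqref{eq:decay}.
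\end{proof}

\end{document}
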